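\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\patch}{\mathsf{P}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\NLM}{\mathrm{NLM}}
\newcommand{\MSE}{\mathrm{MSE}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the risk bound for non-local means\\ on cartoon images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-Castro, Salmon and Willett bounded the mean squared error of non-local means (NLM), in its local polynomial form, over piecewise H\"older images. We give a short, self-contained proof of their theorem, for both of their patch distances and both of their noise regimes. The proof never inverts a local design matrix. It uses instead that the leverages of a least squares fit sum to at most the number of parameters. The dependence between the NLM weights and the noise, which the original argument does not account for, is handled without modifying the weights.
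\end{abstract}

\section{Introduction}

Non-local means \cite{BCM} estimates a pixel from those pixels whose surrounding patches resemble its own. A faster variant compares only the patch averages \cite{MS}, and one-pixel patches give Yaroslavsky's filter \cite{Yar}. Arias-Castro, Salmon and Willett \cite{ASW} studied these methods on images made of two smooth pieces. Their main result, Theorem~4.5 of \cite{ASW}, compares NLM with an oracle that knows which piece each pixel belongs to. Under low noise NLM matches the oracle. Under strong noise it pays an additional term of the order of the patch width.

The proof in \cite{ASW} draws on nine lemmas. It finds a large ball inside each one-sided window, bounds the spectrum of the local design matrix by Riemann sums and compactness, and develops tail bounds for central and non-central chi-square variables. One step also needs repair. In \cite[Section~8.2.5]{ASW}, the squared error of the fit on a set $A$ is treated as independent of the event that NLM selects $A$, although both are functions of the same noise.

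Several related analyses exist. The shortest we know is that of Salmon, Willett and Arias-Castro \cite{SWA}, for prefiltered weights such as patch averages. It takes the oracle bound from \cite{ASW} and does not control the pixels near the edge that enter the fit at other pixels. Maleki, Narayan and Baraniuk \cite{MNB} treat piecewise constant images in dimension two, and delete the central pixel from the patch distance. Jin, Grama and Liu \cite{JGL} treat H\"older images without edges, and split the pixels into two halves to make the weights independent of the values being averaged. An earlier method based on patch medians is due to Tsybakov \cite{Tsy}.

\subsection{Our contribution}

We keep the outline of \cite{ASW}: give up a strip around the edge, and show that elsewhere the patch comparison imitates the oracle. The simplification comes from two observations.

First, the mean squared error is a sum over pixels, so the individual fits need not be well conditioned. The error at a pixel is controlled by its leverage. Leverage can only increase when design points are removed, and on any fixed set the leverages sum to at most the number of polynomial coefficients. This replaces the interior ball and the spectral bounds, and it works for regions of any shape.

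Second, there is no need to decide whether a patch straddling the edge is accepted. The same leverage bound shows that such a pixel costs $O(1+\sigma^2)$ in total squared error, however it is selected. This suffices when the noise level $\sigma$ is bounded. A conditioning argument lowers the cost to $O(1)$ when $\sigma$ is large.

The tools are classical. Monotonicity of leverage is the extremal property of the Christoffel function \cite{Nev}. Summing over cells, and computing a variance as a trace, are standard in distribution-free regression \cite[Chapters~5 and~11]{GKKW}. The inclusion behind \eqref{sub} below is also used in \cite{CGM}. Separating the part of a Gaussian vector that determines a selection is the basic device of selective inference \cite{LSST}. Apart from textbook calculus and topology, the only result we quote is Gaussian concentration.

\subsection{Organization of the paper}

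Sections~\ref{sec:setting} and~\ref{sec:methods} define the model and the estimators. Section~\ref{sec:result} states the theorem, Section~\ref{sec:discussion} comments on its scope, and Section~\ref{sec:proofs} contains the proofs.

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the sup, Euclidean and Frobenius norms. Distances in $\R^d$ are in the sup norm. The positive constants $c,C$ may change from line to line and never depend on $n$, $\sigma$ or the image. We write $a\preceq b$ for $a\le Cb$, and $a\asymp b$ when also $b\preceq a$. Throughout, $n$ is large.

\section{Image estimation in white noise}
\label{sec:setting}

The pixels are $i\in I:=\{1,\dots,n\}^d$, located at $x_i=(i_1-\frac12,\dots,i_d-\frac12)/n$. Let $N(i,t)=\{j\in I:\|x_j-x_i\|\le t\}$. For an image $f:[0,1]^d\to[0,1]$ we observe
\[
y_i=f_i+\eps_i,\qquad f_i:=f(x_i),
\]
where the $\eps_i$ are centered and uncorrelated, with variance $\sigma^2>0$ that may depend on $n$.

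\subsection{Cartoon images}

Fix $\alpha>0$ and $C_0\ge1$, and let $\lfloor\alpha\rfloor$ be the largest integer strictly below $\alpha$. A function $g:[0,1]^d\to[0,1]$ is in $\mathcal H(\alpha,C_0)$ if its partial derivatives of orders $1,\dots,\lfloor\alpha\rfloor$ are bounded by $C_0$, and those of order $\lfloor\alpha\rfloor$ are H\"older with exponent $\alpha-\lfloor\alpha\rfloor$ and constant $C_0$.

The cartoon class $\mathcal F$ of \cite{ASW} consists of the images $f=f_\Omega 1_\Omega+f_{\Omega^c}1_{\Omega^c}$ with $f_\Omega,f_{\Omega^c}\in\mathcal H(\alpha,C_0)$ and
\[
\mu(f):=\inf_{\partial\Omega}|f_\Omega-f_{\Omega^c}|\ge 1/C_0 .
\]
Here $\Omega=\phi(B)\subset(0,1)^d$, where $B$ is the open unit ball and $\phi:\R^d\to\R^d$ is injective, with $\phi$ and $\phi^{-1}$ both $C_0$-Lipschitz. We assume that $\mathcal F$ is not empty. Two pixels are \emph{on the same side} if both lie in $\Omega$ or both lie in $\Omega^c$. The risk of an estimator is
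\[
\cR_n(\hat f)=\sup_{f\in\mathcal F}\MSE_f(\hat f),\qquad
\MSE_f(\hat f)=n^{-d}\sum_{i\in I}\E(\hat f_i-f_i)^2 .
\]

\section{Background on the estimators}
\label{sec:methods}

\subsection{Local polynomial regression}

Fix a degree $r\ge\lfloor\alpha\rfloor$ and let $q=\binom{r+d}{d}$. For $A\subset I$, let $\cP_A\subset\R^I$ be the space of vectors that vanish off $A$ and agree on $A$ with a polynomial in $x_j$ of degree at most $r$. Let $\Pi_A$ be the orthogonal projection onto $\cP_A$. Its rank is at most $q$.

For $i\in A$, the least squares polynomial fitted to $(y_j)_{j\in A}$ takes the value $(\Pi_Ay)_i$ at $x_i$. This value is unique even when the polynomial is not. The local polynomial estimate at $i$ based on $A$ is $(\Pi_Ay)_i$, clipped to $[0,1]$.

The \emph{membership oracle} $\hat f^{\MO}$ with bandwidth $h$ takes for $A$ the pixels of $N(i,h)$ on the same side as $i$.

\subsection{Non-local means}

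For an integer $k\ge0$, the patch at $i$ is $\patch_i=i+\{-k,\dots,k\}^d$. It has $m=(2k+1)^d$ pixels and width $h_\patch=(2k+1)/n$. Call $i$ \emph{admissible} if $\patch_i\subset I$. Two admissible pixels are compared through
\[
T_{ij}=\|y_{\patch_i}-y_{\patch_j}\|_2\quad\text{(Euclidean)}
\qquad\text{or}\qquad
T_{ij}=|\bar y_{\patch_i}-\bar y_{\patch_j}|\quad\text{(Average)},
\]
where $y_{\patch_i}=(y_{i+t})_{t\in\{-k,\dots,k\}^d}$ and the bar denotes the mean. For admissible $i$, $\hat f^{\NLM}_i$ is the local polynomial estimate based on
\[
A_i=\{j\in N(i,h):\ j\text{ is admissible and }T_{ij}\le h_y\}.
\]
At the other pixels it may take any value in $[0,1]$. This fixes a convention at the image border, which the proof in \cite{ASW} sets aside.

\section{Oracle inequality and risk bound for cartoon images}
\label{sec:result}

Let
\[
h^{\MO}=(\sigma^2/n^d)^{1/(d+2\alpha)},\qquad \cR^{\MO}=(\sigma^2/n^d)^{2\alpha/(d+2\alpha)} .
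\]

\begin{thm}\label{thm:main}
Let $h\asymp h^{\MO}$ and fix $0<\gamma\le 1/(2C_0)$. The following hold for both patch distances.
\begin{enumerate}
\item[(i)] Suppose that $\P(|\eps_j|>\sigma t)\le C_1\exp(-(t/C_1)^b)$ for all $j$ and all $t\ge t_0$, with $C_1,b,t_0>0$ fixed. There is $C'$ such that, if $\sigma\le(C'\log n)^{-1/b}$, then with $h_\patch=1/n$ and $h_y=\gamma$,
\[
\cR_n(\hat f^{\NLM})\le(1+o(1))\,\cR_n(\hat f^{\MO})\preceq\cR^{\MO}.
\]
\item[(ii)] Suppose that the noise is i.i.d.\ Gaussian and $\sigma\ge\sigma_0$, with $\sigma_0>0$ fixed. Let
\[
\begin{array}{lll}
B_n=(\sigma^4\log n)^{1/d}, & h_y=\sqrt{m(2\sigma^2+\gamma^2)} & \text{(Euclidean)},\\[2pt]
B_n=(\sigma^2\log n)^{1/d}, & h_y=\gamma & \text{(Average)}.
\end{array}
\]
If $k=\lceil\kappa B_n\rceil$ for a large enough constant $\kappa\ge1$, then
\[
\cR_n(\hat f^{\NLM})\preceq (B_n/n)\vee\cR^{\MO}.
\]
\end{enumerate}
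\end{thm}

This is Theorem~4.5 of \cite{ASW}, with the same tuning. In (ii) we have $h_\patch\asymp B_n/n$, and $h_y\asymp\sigma^3\sqrt{\log n}$ in the Euclidean case. The threshold $(2C_0)^{-d}\mu/2$ used there for averages is an allowed value of $\gamma$. No upper bound on $\sigma$ is assumed.

In \cite{ASW} the bound in (i) is written $(1+o(1))\cR^{\MO}$. That factor has to be read relative to the risk of the oracle, as it is in the proof given there, because the minimax constant in front of the rate grows with $C_0$.

\section{Discussion}
\label{sec:discussion}

The shape of $\Omega$ enters only through the pixel count in Lemma~\ref{lem:count}, which part (i) does not use. Hence (i) holds for arbitrary sets $\Omega$ satisfying the jump condition. In particular, the upper bounds for the oracle and for Yaroslavsky's filter on periodic patterns \cite[Proposition~5.1]{ASW} hold without the conditions imposed there on the period and on the sizes of the two regions.

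The leverage argument controls the error summed over pixels, and does not give pointwise rates. Like the theorem of \cite{ASW}, ours is an upper bound. We do not address the lower bounds that are discussed heuristically in that paper.

\section{Proofs}
\label{sec:proofs}

Fix $f\in\mathcal F$. An admissible pixel is \emph{pure} if its whole patch lies on one side, and \emph{mixed} otherwise. Let $I'$ be the set of pure pixels, and put
\begin{align*}
S_i&=\{j\in I'\cap N(i,h): j\text{ is on the same side as }i\}\qquad(i\in I'),\\
U(t)&=\{j\in I:\dist(x_j,\partial\Omega)\le t\}.
\end{align*}
A segment joining points on opposite sides meets $\partial\Omega$, so every mixed pixel lies in $U(k/n)$.

\subsection{Preliminary results}

\subsubsection{Some analysis}

Let $g\in\mathcal H(\alpha,C_0)$, and let $p_x$ be its Taylor polynomial of degree $\lfloor\alpha\rfloor$ at $x$. The mean value theorem and Taylor's formula give
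\begin{equation}\label{taylor}
|g(x')-g(x)|\le dC_0\|x'-x\|^{\alpha\wedge1},\qquad |g(x')-p_x(x')|\le C\|x'-x\|^\alpha .
\end{equation}
Define $h_0\in(0,1)$ by $2dC_0h_0^{\alpha\wedge1}=\gamma/2$.

\begin{lem}\label{lem:gap}
Let $h+h_\patch\le h_0$, let $i$ and $j\in N(i,h)$ be pure, and let $\delta=f_{\patch_i}-f_{\patch_j}$. If $i,j$ are on the same side, then $\|\delta\|\le\gamma/2$. Otherwise the entries of $\delta$ have a common sign and modulus at least $3\gamma/2$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{taylor}. For the second, take $z\in\partial\Omega$ on the segment $[x_i,x_j]$, say with $x_i\in\Omega$. Both patches lie within $h_0$ of $z$. By \eqref{taylor}, every entry of $\delta$ is within $\gamma/2$ of $f_\Omega(z)-f_{\Omega^c}(z)$, whose modulus is at least $2\gamma$.
\end{proof}

\subsubsection{Some geometry}

\begin{lem}\label{lem:count}
For $t\ge1/n$ we have $|U(t)|\le Cn^dt$.
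\end{lem}

\begin{proof}
We may assume $t\le1$. The set $\Omega$ is open by invariance of domain, so $\partial\Omega\subset\phi(\partial B)$. Cover $\partial B$ by $Ct^{1-d}$ balls of radius $t$. The balls of radius $(C_0+1)t$ about the images of their centers cover $U(t)$, and each contains at most $C(nt)^d$ pixels.
\end{proof}

\subsubsection{Some statistics}

If $A$ and $A'$ are disjoint, then $\cP_{A\cup A'}$ is contained in the orthogonal sum $\cP_A\oplus\cP_{A'}$. Hence, for every $u\in\R^I$,
\begin{equation}\label{sub}
\|\Pi_{A\cup A'}u\|_2^2\le\|\Pi_Au\|_2^2+\|\Pi_{A'}u\|_2^2 .
\end{equation}

\begin{lem}[Leverage]\label{lem:lev}
Let $h\le1$. There are numbers $\lambda_i\ge0$, $i\in I'$, such that
\begin{equation}\label{lev1}
(\Pi_Au)_i^2\le\lambda_i\|\Pi_Au\|_2^2\qquad\text{for all }A\supset S_i\text{ and }u\in\R^I,
\end{equation}
and, for every $U\subset I$,
\begin{equation}\label{lev2}
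\sum_{i\in I'}\lambda_i\le Ch^{-d},\qquad \sum_{i\in I'}\lambda_i\,|U\cap N(i,2h)|\le C|U| .
\end{equation}
\end{lem}

\begin{proof}
Cut $I$ into cells with $\lfloor nh\rfloor+1$ pixels per side, the last cell in each direction possibly being shorter. There are at most $(2/h)^d$ cells, and each $N(j,2h)$ meets at most $5^d$ of them. Split the pure pixels of each cell into two pieces according to their side. If $Q$ is the piece containing $i$, then $Q\subset S_i$. Put $\lambda_i=(\Pi_Q)_{ii}=\|\Pi_Qe_i\|_2^2$, where $e_i$ is the coordinate vector.

Let $v=\Pi_Au$. Since $Q\subset A$, the restriction of $v$ to $Q$ lies in $\cP_Q$. So $v_i=\langle\Pi_Qe_i,v\rangle$, and Cauchy--Schwarz gives \eqref{lev1}.

On each piece, $\sum_{i\in Q}\lambda_i=\operatorname{tr}\Pi_Q\le q$. This gives the first bound in \eqref{lev2}. It also gives $\sum_{i\in I'\cap N(j,2h)}\lambda_i\le2\cdot5^dq$, and summing over $j\in U$ gives the second.
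\end{proof}

The next bound allows extra pixels to enter the oracle fit.

\begin{prp}\label{prp:oracle}
Let $h\le1$, $J\subset I'$ and $U\subset I$. For $i\in J$, let $E_i\subset N(i,h)\setminus I'$ be a random set, which may depend on the noise, such that
\begin{equation}\label{cost}
\E\big[\,|E_i|+\|\Pi_{E_i}\eps\|_2^2\,\big]\le C\,|U\cap N(i,2h)| .
\end{equation}
Then $\tilde f_i:=(\Pi_{S_i\cup E_i}y)_i$ satisfies
\[
n^{-d}\sum_{i\in J}\E(\tilde f_i-f_i)^2\preceq\frac{\sigma^2}{(nh)^d}+h^{2\alpha}+\frac{|U|}{n^d}.
\]
\end{prp}

\begin{proof}
Fix $i\in J$. Let $p$ be the Taylor polynomial at $x_i$ of the smooth piece on the side of $i$, and let $\rho_j=f_j-p(x_j)$. By \eqref{taylor}, $|\rho_j|\le Ch^\alpha$ on $S_i$ and $|\rho_j|\le C$ on $N(i,h)$. The fit reproduces $p$, and $p(x_i)=f_i$, so $\tilde f_i-f_i=(\Pi_{S_i\cup E_i}(\eps+\rho))_i$. By \eqref{lev1} and \eqref{sub},
\[
(\tilde f_i-f_i)^2\le C\lambda_i\Big(\|\Pi_{S_i}\eps\|_2^2+h^{2\alpha}|N(i,h)|+\|\Pi_{E_i}\eps\|_2^2+|E_i|\Big).
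\]
The set $S_i$ is deterministic, so $\E\|\Pi_{S_i}\eps\|_2^2\le q\sigma^2$. Take expectations, use \eqref{cost}, and sum over $i$ by \eqref{lev2}, applied both to $I$ and to $U$.
\end{proof}

\subsubsection{Some probability}

Both lemmas here are in the setting of Theorem~\ref{thm:main}(ii). We use Gaussian concentration \cite[Theorem~5.6]{BLM}: if $T$ is an $L$-Lipschitz function, in the Euclidean norm, of i.i.d.\ $\mathcal N(0,\sigma^2)$ variables, then
\begin{equation}\label{conc}
\P(|T-\E T|\ge t)\le2\exp\big(-t^2/(2L^2\sigma^2)\big),\qquad t>0.
\end{equation}

\begin{lem}[Pure pixels]\label{lem:pure}
Let $h+h_\patch\le h_0$. If $\kappa$ is large enough, then with probability at least $1-2/n$ we have $A_i\cap I'=S_i$ for all $i\in I'$.
\end{lem}

\begin{proof}
Since $T_{ii}=0$, it suffices to show that each pair of distinct pure pixels $i$ and $j\in N(i,h)$ is misclassified with probability at most $2n^{-2d-1}$. We use Lemma~\ref{lem:gap} and $m\ge\kappa^dB_n^d$.

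\emph{Average.} An error requires $|\bar\eps_{\patch_i}-\bar\eps_{\patch_j}|\ge\gamma/2$. This difference is a centered Gaussian with variance at most $2\sigma^2/m$. So the probability is at most $2\exp(-\gamma^2m/(16\sigma^2))\le2n^{-\gamma^2\kappa^d/16}$.

\emph{Euclidean.} Whether or not the patches overlap, $T_{ij}$ is a $2$-Lipschitz function of $\eps$, and $\tau^2:=\E T_{ij}^2=2\sigma^2m+\|\delta\|_2^2$. Integrating \eqref{conc} gives $\operatorname{Var}T_{ij}\le16\sigma^2$, so $|\tau-\E T_{ij}|\le4\sigma$. We have $\tau^2\le m(2\sigma^2+\gamma^2/4)$ for pixels on the same side, and $\tau^2\ge m(2\sigma^2+9\gamma^2/4)$ otherwise. Thus $\tau$ is on the correct side of $h_y$, by a margin of at least
\[
c\sqrt m/\sigma\ge c\,\kappa^{d/2}\sigma\sqrt{\log n},
\]
where $c$ depends only on $\gamma$ and $\sigma_0$. For large $\kappa$ this exceeds $4\sigma+\sigma\sqrt{8(2d+1)\log n}$, and \eqref{conc} applies.
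\end{proof}

\begin{lem}[Mixed pixels]\label{lem:mixed}
If $i$ is admissible and $i\notin U(3k/n)$, then $E_i=A_i\setminus I'$ satisfies \eqref{cost} with $U=U(2k/n)$.
\end{lem}

\begin{proof}
Let $D$ be the set of mixed pixels in $N(i,h)$. Since $E_i\subset D\subset U\cap N(i,h)$, the left side of \eqref{cost} is at most $(1+\sigma^2)|D|$. This proves the lemma for bounded $\sigma$. It remains to bound $\E\|\Pi_{E_i}\eps\|_2^2$ when $\sigma>1$.

\emph{Reduction to small groups.} Tile $\Z^d$ by cubes with $k+1$ pixels per side, and let $K$ be a cube that meets $D$. For $j\in K\cap D$ we have $K\subset\patch_j$ and $2k/n<\|x_i-x_j\|\le h$. Therefore
\[
K\cap\patch_i=\emptyset,\qquad K\subset U\cap N(i,2h).
\]
Also $|K|\ge B_n^d$, which is at least $\sigma^2$, and at least $\sigma^4$ in the Euclidean case. Split $K\cap D$ into at most $2|K|/\sigma^2$ groups, each of size at most $\lceil\sigma^2\rceil\le2\sigma^2$. By \eqref{sub}, it suffices to show for each group $G$ that
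\begin{equation}\label{group}
\E\|\Pi_{A_i\cap G}\,\eps\|_2^2\le C\sigma^2 .
\end{equation}

\emph{Conditioning.} Fix the noise outside $K$. For $j\in G$, the Average distance $T_{ij}$ depends on $\eps_K$ only through the sum of its entries. The Euclidean distance satisfies
\[
T_{ij}^2=\|\eps_K-w_j\|_2^2+\text{const},\qquad w_j=(y_{i+a-j}-f_a)_{a\in K},
\]
and $w_j$ is fixed because $i+a-j\in\patch_i$. Let $V\subset\R^K$ be spanned by the constant vector in the first case, and by the $w_j$, $j\in G$, in the second. Let $\Gamma$ be the projection onto $V$, and write $\xi=\Gamma\eps_K$ and $\eta=\eps_K-\xi$, extended by zero off $K$.

The set $A_i\cap G$ is a function of $\xi$ and $\|\eta\|_2$. Given these, $\eta$ is uniform on a sphere in $V^\perp$. Hence $\E\|\Pi_{A_i\cap G}\,\eta\|_2^2\le q\,\E\|\eta\|_2^2/\dim V^\perp=q\sigma^2$, unless $V^\perp=\{0\}$, in which case $\eta=0$. Moreover $\|\Pi_{A_i\cap G}\,\xi\|_2^2\le\sum_{a\in G}\xi_a^2$. Averaging also over the noise outside $K$, we get
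\[
\E\|\Pi_{A_i\cap G}\,\eps\|_2^2\le2\sigma^2\Big(q+\E\sum_{a\in G}\Gamma_{aa}\Big).
\]
In the Average case $\operatorname{tr}\Gamma=1$, and \eqref{group} follows.

\emph{The Euclidean case.} Let $M$ be the matrix with columns $w_j/(\sigma\sqrt{|K|})$, $j\in G$. Let $s_\nu$ be its nonzero singular values and $u_\nu$ the left singular vectors, so that $\Gamma=\sum_\nu u_\nu u_\nu^\top$. Multiply the inequality $1\le2s_\nu^2+(1-s_\nu^2)^2$ by $\sum_{a\in G}u_\nu(a)^2\le1$ and sum over $\nu$. This gives
\begin{equation}\label{svd}
\sum_{a\in G}\Gamma_{aa}\le2\sum_{a,j\in G}M_{aj}^2+\|M^\top M-\mathrm{Id}\|_F^2 .
\end{equation}
Now $\sqrt{|K|}\,M_{aj}=z_{a-j}+\theta_{aj}$, where the $z_t=\eps_{i+t}/\sigma$ are i.i.d.\ standard normal and the $\theta_{aj}$ are deterministic with $|\theta_{aj}|\le1/\sigma$. So $\E M_{aj}^2\le2/|K|\le2/\sigma^4$. For fixed $j,l$, the variables $z_{a-j}z_{a-l}-1_{\{j=l\}}$, $a\in K$, are centered and uncorrelated, with variance at most $2$. Expanding the product, each entry of $M^\top M-\mathrm{Id}$ therefore has $L^2$ norm at most
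\[
\sqrt{\frac{2}{|K|}}+\frac{2}{\sigma\sqrt{|K|}}+\frac1{\sigma^2}\le\frac5{\sigma^2}.
\]
Since $|G|^2\le4\sigma^4$, the right side of \eqref{svd} has mean at most $116$. This proves \eqref{group}.
\end{proof}

\subsection{Proof of the main result}

Since $h\asymp h^{\MO}$, we have $\sigma^2(nh)^{-d}+h^{2\alpha}\asymp\cR^{\MO}$. Clipping does not increase the error at any pixel, and leaves it at most $1$.

\subsubsection{Proof of Theorem~\ref{thm:main}(i)}

Here $k=0$, so $I'=I$ and $T_{ij}=|y_i-y_j|$. For large $n$ we have $\sigma\le1$ and $h+h_\patch\le h_0$. Proposition~\ref{prp:oracle} with $J=I$ and $E_i=U=\emptyset$ gives $\cR_n(\hat f^{\MO})\preceq\cR^{\MO}$.

If $\max_j|\eps_j|\le\gamma/5$, then Lemma~\ref{lem:gap} gives $A_i=S_i$ for all $i$, so $\hat f^{\NLM}=\hat f^{\MO}$. This event fails with probability at most $C_1n^de^{-u}$, where $u=(\gamma/(5C_1\sigma))^b$. We have $e^{-u/2}\le C\sigma^2$, and $e^{-u/2}\le n^{-6d}$ if $C'$ is large. Hence
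\[
\MSE_f(\hat f^{\NLM})\le\MSE_f(\hat f^{\MO})+C\sigma^2n^{-5d}.
\]

The last term is $o(\cR^{\MO})$. To see that it is also negligible against the oracle's own risk, consider the images $1_\Omega$ and $1_{\Omega^c}$, both in $\mathcal F$. The oracle's squared errors at $i$ for these two images add up to $\zeta^2\wedge1$, where $\zeta=(\Pi_{S_i}\eps)_i$. Since $\cP_{S_i}$ contains $1_{S_i}$, we have $\sigma^2n^{-d}\le\E\zeta^2\le\sigma^2$. The tail condition gives $\E\zeta^4\le\E\|\eps\|_2^4\le Cn^{2d}\sigma^4$. By Cauchy--Schwarz,
\[
\E(\zeta^2\wedge1)\ge\frac{(\E\zeta^2)^2}{\E\zeta^2+\E\zeta^4}\ge c\,\sigma^2n^{-4d}.
\]
So $\cR_n(\hat f^{\MO})\ge c\,\sigma^2n^{-4d}$, and (i) follows. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}(ii)}

We have $1\le k\asymp B_n$. If $h+h_\patch>h_0$, then $(B_n/n)\vee\cR^{\MO}\ge c$ and the claim is trivial. Otherwise, let $J$ be the set of admissible pixels outside $U(3k/n)$. These pixels are pure, and $|I\setminus J|\le Cn^{d-1}k$ by Lemma~\ref{lem:count}.

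By Lemma~\ref{lem:mixed}, Proposition~\ref{prp:oracle} applies with $E_i=A_i\setminus I'$ and $U=U(2k/n)$. On the event of Lemma~\ref{lem:pure} we have $A_i=S_i\cup E_i$, and so $|\hat f^{\NLM}_i-f_i|\le|\tilde f_i-f_i|$ for all $i\in J$. Off this event, and at pixels outside $J$, we bound the error by $1$. Using Lemma~\ref{lem:count} once more,
\[
\MSE_f(\hat f^{\NLM})\le\frac{|I\setminus J|}{n^d}+\frac2n+C\Big(\cR^{\MO}+\frac{|U(2k/n)|}{n^d}\Big)\preceq\frac{B_n}{n}+\cR^{\MO},
\]
uniformly over $f\in\mathcal F$. \qed

\end{document}
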